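# Rectifiable Lorentz Surfaces: Classification and Density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu showed, by an example of genus two, that a Lorentzian string world-sheet need not be conformal to a Mandelstam diagram. We determine where this happens and show that in large genus it is the rule. After preliminaries in Sec. 1, we express rectifiability through light rays in Sec. 2 and find that it already fails on the four-punctured sphere. In Sec. 3 we list all topological types and all strata, orientable or not, in which every Lorentz surface is rectifiable. In Sec. 4 we show that the rectifiable surfaces have a density among the generic oriented ones. It equals 9/10 for tree-level two-to-two scattering and decays at least exponentially with the genus.

MSC: 53C50, 57M50, 81T40, 05A16.

## 0. Introduction and Outline.

**Introduction.**

A Riemann surface with at least two punctures is conformal to a Euclidean Mandelstam diagram [G-W]. Liu [Li] introduced string-diagram-like (s-d-l) Lorentz surfaces and called one *rectifiable* if it has a Lorentzian Mandelstam diagram as a representative. He reduced rectifiability to a system of linear inequalities. He then made that system infeasible on a surface of genus two with two ends, by grafting long cylinders so as to reverse the current in a Wheatstone bridge.

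The question bears on classical strings, since a solution in static gauge rectifies its world-sheet ([Vi], Sec. 2.1). Mandelstam diagrams also underlie the Lorentzian world-sheets of [F-L-M]. We know of no later result on unrectifiability that goes beyond Liu's example. We prove the following.

**(A)** A Lorentz surface of genus zero is rectifiable exactly when every edge of its light-ray graph lies on a directed cycle. This can fail with two incoming and two outgoing strings (Theorem 2.1.1, Example 2.2.2).

**(B)** All surfaces of a topological type are rectifiable exactly for spheres with a single past end or a single future end, and for the torus and the projective plane with two ends. We also settle the question for each prescribed list of singularity orders (Theorem 3.2, Corollary 3.3).

**(C)** Among generic oriented labelled surfaces of genus $g$ with $m$ past and $n$ future ends, the rectifiable ones have a density $\delta(g,m,n)>0$. For fixed $m,n$ there is $c>0$ such that $\delta(g,m,n)\le e^{-cg}$ for all large $g$ (Theorems 4.2.1 and 4.3.3).

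The main tool is an obstruction confined to one annulus, which we call a *lock*. Unlike the bridge, it does not depend on the lengths of the cylinders. Related phenomena are the existence of proper circular-arc graphs with no model by unit arcs [Tu], and the role of circle maps in the Dirichlet problem for the wave equation [Jo].

In Sec. 4 we use coordinates of Dehn–Thurston type [F-L-P]. The volumes there are continuous versions of the weights of tropical Hurwitz theory [C-J-M]. The final insertion argument follows the method of Kesten's pattern theorem ([Ke]; see also [Ma]).

**Outline.**

1. Lorentz surfaces and their spines.
2. Light rays and rectifiability.
   - 2.1 The light-ray graph.
   - 2.2 Locks and an unrectifiable sphere.
3. The strata in which every surface is rectifiable.
4. The density of rectifiable surfaces.
   - 4.1 Chambers and codes.
   - 4.2 Existence of the density.
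   - 4.3 Decay with the genus.

## 1. Lorentz surfaces and their spines.

Give $\mathbb R^{1+1}$ null coordinates $(u,v)$, both increasing toward the future. The *left* leaves are $u=$ const and the *right* leaves are $v=$ const. Along a future *causal* arc, $u$ and $v$ are nondecreasing. Along a *spacelike* arc, suitably directed, $u$ strictly increases and $v$ strictly decreases.

**Definition 1.1 [s-d-l Lorentz surface]** ([Li], Sec. 2.1). This is a connected surface $\Sigma$ of finite type, without boundary, with a time-oriented light-cone structure satisfying the following conditions.

1. Near each point the null leaves are those of the $(s+1)$-fold cover of $\mathbb R^{1+1}$ branched at the origin. Here $s=0$ except at finitely many *singularities*, where $s$ is the *order*.
2. Each end is equivalent to the past or the future half of $\mathbb R^{1+1}/\mathbb Z(1,-1)$.
3. There is no causal loop, even through singularities.
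4. No null ray is trapped: each reaches a singularity or runs into an end.

Liu identifies a coarse conformal class with its pattern of null leaves ([Li], Remark 2.2.1). Accordingly, an *equivalence* here is a homeomorphism preserving null leaves and time-orientation. Our unrectifiable examples remain so if equivalences are required to be smooth off the singularities.

The *type* $(\pm,\hat\chi,m,n)$ records orientability, the Euler characteristic of the closed surface $\hat\Sigma$ obtained by adding a point to each end, and the numbers $m,n\ge1$ of past and future ends. The orders of the singularities sum to $m+n-\hat\chi$.

**Strips and transverse measures.**

We recall some structures from [Li], Sec. 2.2, assuming that $\Sigma$ has a singularity. For non-orientable $\Sigma$, left and right are read on the orientation cover.

The leaves that meet a singularity are *characteristic*. The other leaves run from past ends to future ends and form finitely many left and right *strips*. The characteristic leaves of both families cut $\Sigma$ into compact null rectangles, called *tiles*.

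Choose a finite non-atomic measure of full support on the interval of leaves of each strip. Its mass, the *width* of the strip, can be any positive number. These transverse measures give local coordinates $(u,v)$, unique up to translation and, in the non-orientable case, exchange. Thus $\Sigma$ becomes a flat surface with cone points.

A Mandelstam diagram is such a surface on which the local functions $u+v$ can be chosen to fit together globally. This is Liu's slope condition ([Li], proof of Proposition 3.1.1):

$$(*)\qquad \Sigma\text{ is rectifiable}\iff du+dv\text{ is exact for some choice of transverse measures.}$$

**Spines.**

The next lemma gives a form of Liu's rompers decomposition.

**Lemma 1.2 [time function].** *Suppose $\Sigma$ has a singularity. There is a proper continuous function $T:\Sigma\to\mathbb R$ that increases strictly along future causal arcs and takes distinct values at the singularities.*

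*Proof.* The edges of the tiles, directed toward the future, form a locally finite graph with no directed cycle. Cut off the ends along standard circles. To the finitely many remaining vertices assign distinct values in $(-1,1)$ that increase along edges.

At vertices in a future end use $1+t$, where $t\ge0$ is the standard time of that end. At vertices in a past end use $-1+t$, where $t\le0$. No edge leaves a future end or enters a past end, so the values increase along every edge.

Fix transverse measures and extend bilinearly in $(u,v)$ over each tile. The extension is continuous, proper, and strictly increasing in each of $u$ and $v$. $\square$

We call any such $T$ a *time function*. The *spine* of a singularity $p$ of order $s$ is the component of its level set that contains $p$. It is a bouquet of $s+1$ spacelike loops.

The complement of the spines consists of annuli, each crossed from bottom to top by both null foliations. A boundary circle of such an annulus is a sequence of spine loops separated by *corners*. Each spine has $s+1$ corners above it and $s+1$ below it. The singularities and the annuli are the vertices and edges of an acyclic directed *network*.

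On an oriented surface a singularity of order one is a *split* or a *join*. A split has one annulus below it, the *waist*, whose boundary runs through both loops. It has two annuli above it, the *legs*, each bounded by one loop. A join is the time reverse of a split.

## 2. Light rays and rectifiability.

### 2.1 The light-ray graph.

Let $\Sigma$ be oriented, with at least one singularity. Its *light-ray graph* $D(\Sigma)$ has the ends as vertices. Each left strip gives an edge from its past end to its future end. Each right strip gives an edge from its future end to its past end. Choosing one leaf in each strip maps $D(\Sigma)$ to $\hat\Sigma$.

The first assertion below is the Poincaré dual form of Liu's linear system. It needs no genericity assumption.

**Theorem 2.1.1 [light rays].** *$\Sigma$ is rectifiable if and only if the edges of $D(\Sigma)$ are covered by a finite family of directed cycles, repetitions allowed, whose classes in $H_1(\hat\Sigma)$ sum to zero. In particular, a surface of genus zero is rectifiable if and only if every edge of $D(\Sigma)$ lies on a directed cycle.*

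*Proof.* Let $\ell_i$ and $r_j$ be the chosen left and right leaves, directed toward the future, and let $x_i,y_j$ be the widths of their strips. Crossing a left strip from left to right raises $u$ by its width. Crossing a right strip from left to right lowers $v$ by its width. Up to an overall sign, the periods of $du+dv$ are therefore the intersection numbers with

$$z=\sum_i x_i\ell_i-\sum_j y_jr_j .$$

By duality, $du+dv$ is exact if and only if $z$ vanishes in $H_1(\hat\Sigma,\{\text{ends}\};\mathbb R)$. This means that $\partial z=0$ and $[z]=0$ in $H_1(\hat\Sigma;\mathbb R)$.

These are homogeneous equations with integer coefficients, so they have a positive solution if and only if they have a positive integer one. Now $z$ is a positive combination of the edges of $D(\Sigma)$. An integral such combination with $\partial z=0$ is exactly a sum of directed cycles that covers all edges. $\square$

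**Corollary 2.1.2 [one past end].** *A surface of genus zero with $m=1$ or $n=1$, and with a singularity, is rectifiable.*

*Proof.* Say $m=1$. Every future end receives a left strip and a right strip, and both come from the only past end. Hence every edge lies on a cycle of length two. $\square$

### 2.2 Locks and an unrectifiable sphere.

**Lemma 2.2.1 [lock].** *Let $\Sigma$ be orientable or not. Let $A$ be an annulus in $\Sigma$ with no interior singularity, bounded by two spacelike circles and crossed from bottom to top by both null foliations. Let $a$ and $b$ be arcs of the lower and upper circles, each closing up to a loop in $\Sigma$. Suppose the left leaves of $A$ carry $a$ onto a proper subarc of $b$, and the right leaves carry $b$ onto a proper subarc of $a$. Then $\Sigma$ is not rectifiable.*

*Proof.* Write $|\cdot|_u$ and $|\cdot|_v$ for the two transverse measures. Suppose $du+dv$ is exact. Since $a$ and $b$ are spacelike loops, $|a|_u=|a|_v$ and $|b|_u=|b|_v$. Then

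$$|a|_u<|b|_u=|b|_v<|a|_v=|a|_u,$$

a contradiction. $\square$

**Example 2.2.2 [two-to-two scattering].** In $\mathbb R^{1+1}/\mathbb Z(6,-6)$ take two closed polygons, each with two spacelike edges. The lower one has vertices $(0,0)$ and $(2,-4)$. The upper one has vertices $(-1,5)$ and $(3,3)$. On the first $u+v\le0$, and on the second $u+v\ge4$. They therefore bound an annulus $A_*$.

Let $a$ be the edge from $(0,0)$ to $(2,-4)$, and $b$ the edge from $(-1,5)$ to $(3,3)$. Modulo 6 their ranges are as follows.

| | range of $u$ | range of $v$ |
|---|---|---|
| $a$ | $[0,2]$ | $[-4,0]$ |
| $b$ | $[-1,3]$ | $[-3,-1]$ |

Below each lower edge, with edge vector $w$, glue the past half of $\mathbb R^{1+1}/\mathbb Zw$. Above each upper edge glue the corresponding future half. The two lower vertices become one join and the two upper vertices become one split.

The result is an s-d-l sphere with two past and two future ends. Both $a$ and $b$ are loops in it, so it is unrectifiable by Lemma 2.2.1. $\square$

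## 3. The strata in which every surface is rectifiable.

A *stratum* consists of the surfaces of one type with prescribed singularity orders $s_1\ge\dots\ge s_r$. We first construct pieces with one singularity.

**Lemma 3.1 [one singularity].** *Let $a,b\ge1$ and $c\ge0$, with $s=a+b+c-2\ge1$. There is a Mandelstam diagram with one singularity, of order $s$, with $a$ past ends, $b$ future ends and $\hat\chi=2-c$. It can be taken orientable if $c$ is even, and non-orientable if $c\ge1$.*

*Proof.* Divide the boundaries of lower and upper half-cylinders into unit intervals, and glue lower intervals to upper ones in pairs. We need all the corners to fit into a single circle, the link of one vertex.

For $a=b=1$ and $c=2h$, index the intervals by $\mathbb Z/(2h+1)$. Let $i$ be followed by $i+1$ on the lower circle and by $i-1$ on the upper circle. Glue equal indices, preserving directions. The link passes from the right end of $i$ to the left end of $i+1$, and then to the right end of $i+2$. It is connected because $2h+1$ is odd. For $h=0$ the vertex is a regular point.

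To add a cross-cap, insert a new interval at one upper corner and another at one lower corner. This cuts the link into two paths. Exactly one of the two ways of gluing the new intervals joins these paths into one circle. Applied to the case $h=0$, this gives $\hat\chi=1$, hence a non-orientable surface. Further insertions preserve non-orientability, since directions of the boundary circles respected by all the gluings would be respected by the old ones.

To add a past end, insert a new interval at an upper corner and glue it to a new lower circle of length one. The link stays connected. Future ends are added symmetrically. $\square$

*Remark.* Lemma 2.3.3 of [Li] asserts that a surface with one singularity is a punctured sphere. The construction above shows that this is not so, and we do not use that lemma.

**Theorem 3.2 [strata].** *Every surface in a stratum is rectifiable if and only if one of the following holds:*

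1. *$r\le1$;*
2. *the surface is a sphere and $\min(m,n)=1$;*
3. *the surface is orientable of genus $g\ge1$, $m=n=1$, and the orders are $(2g-1,1)$.*

*Proof.* **Sufficiency.** In case (1), let $Y$ be the spine, or a spacelike circle if $r=0$. Every non-characteristic leaf crosses $Y$ exactly once. Put a length on $Y$ and use it as the transverse measure for both null directions. Then $du+dv$ vanishes along $Y$. Since $Y$ is a deformation retract of $\Sigma$, condition $(*)$ holds. (Compare [Li], Remark 3.1.3.)

Case (2) follows from Corollary 2.1.2 and case (1).

In case (3), let $p$ be a singularity of order one and $q$ the other. Reversing time if necessary, assume $T(p)<T(q)$. There is only one past end, so $p$ is a split. There is only one future end, so both legs $A_1,A_2$ of $p$ end on the spine $Y$ of $q$. Thus $Y$ is a whole level set.

Again use one length on $Y$ for both foliations. On $A_i$ the form $du+dv$ has a primitive that vanishes on the upper circle. It increases along null leaves, so its value at the single lower corner is some $-h_i<0$.

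The upper circles of $A_1$ and $A_2$ use disjoint sets of loops of $Y$. Divide the length on the $i$-th set by $h_i$. The two primitives now agree at $p$. They define a primitive on the closure of $A_1\cup A_2$, which is a deformation retract of $\Sigma$.

**Necessity.** Suppose that none of (1)–(3) holds. Reversing time if necessary, assume $m\le n$. Consider the word

$$w=J^{m-1}(SJ)^gS^{n-1}\quad\text{(orientable case)},\qquad w=J^{m-1}X^{2-\hat\chi}S^{n-1}\quad\text{(non-orientable case)}.$$

It describes a surface of the given type. First the $m$ strings join ($J$) one at a time. The resulting string then splits ($S$) and rejoins $g$ times, or passes through $2-\hat\chi$ cross-caps ($X$). Finally it sheds $n-1$ strings.

Cut $w$ into consecutive blocks $w_1,\dots,w_r$ of lengths $s_1,\dots,s_r$. We claim that for some $i$ the block $w_i$ is not a power of $S$ and $w_{i+1}$ is not a power of $J$. Assume there is no such $i$.

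- If $w_1$ is not a power of $S$, then by induction all later blocks are powers of $J$. Since $r\ge2$, the word ends in $J$. Hence $n=m=1$ and $w=(SJ)^g$. This forces $r=2$ and $s_2=1$, which is case (3).
- If $w_1$ is a power of $S$, then $m=1$ and the surface is orientable. For $g=0$ this is case (2). For $g\ge1$ we get $s_1=1$, so all blocks are single letters. Then $w$ has no factor $JS$, so $g=n=1$. This is again case (3).

The claim follows.

Each block $w_j$ describes a connected subsurface of Euler characteristic $-s_j$. Replace it by a piece from Lemma 3.1 with the same topology and the same numbers of lower and upper circles.

In the notation of that lemma, the piece for $w_i$ has $a\ge2$ or $c\ge1$, because $w_i$ contains $J$ or $X$. It therefore has at most $s_i$ upper circles, and these carry $s_i+1$ corners. Some upper circle has at least two corners. Symmetrically, so has some lower circle of the piece for $w_{i+1}$. We are free to permute the upper circles of a piece, and also its lower circles, so we may arrange that these two are to be joined.

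Join them by the annulus $A_*$ of Example 2.2.2, glued directly to the two spines. Match the edge $a$ with one loop of the lower spine, and the other lower edge with the rest of that circle. Treat the edge $b$ likewise. Make all other connections with straight cylinders, respecting orientations in the orientable case.

Null leaves continue across any homeomorphic gluing of spacelike arcs, and causal arcs pass through the pieces in order. The result is therefore an s-d-l surface in the given stratum. It is unrectifiable by Lemma 2.2.1. $\square$

**Corollary 3.3 [types].** *Every surface of a given type is rectifiable if and only if the type is a sphere with $\min(m,n)=1$, or a torus or projective plane with $m=n=1$.*

*Proof.* By Theorem 3.2, these are the only types for which every surface in the stratum $(1,\dots,1)$ is rectifiable. For these types every stratum satisfies (1), (2) or (3). $\square$

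## 4. The density of rectifiable surfaces.

In this section surfaces are oriented of genus $g$, and equivalences preserve the orientation. Surfaces are also *generic* in the sense of [Li]: all singularities have order one, and no null leaf joins two of them. Put

$$V=2g-2+m+n\ge2,\qquad E=3g-3+m+n .$$

A network then has $V$ vertices and $E$ internal edges, and $g+n-1$ of its vertices are splits.

To remove symmetries we count *labelled* surfaces. The past ends are numbered, and so are the future ends. At each singularity we mark one of the two spacelike sectors in which $u$ increases away from it. The spine loop leaving through that sector is the *first loop*, and it bounds the *first leg*.

A network with numbered ends and with ordered legs at every vertex is *framed*. There are finitely many framed networks of each type. They have no nontrivial automorphisms.

### 4.1 Chambers and codes.

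Let $G$ be a framed network. A *flow* $I$ assigns a positive number to every edge and is conserved at every vertex. Write $|I|$ for the total incoming flow, and put

$$P_G=\{(I,\tau):\ I\text{ a flow},\ 0<\tau_e<I_e\text{ for each internal edge }e\}.$$

As coordinates we use the incoming flows, the flows on the first legs of the splits, and the $\tau_e$. There are $2V$ of them.

A point of $P_G$ defines a measured foliation as follows. For each edge $e$ take a vertically foliated cylinder over $\mathbb R/I_e\mathbb Z$. At each vertex glue the first and then the second leg to consecutive arcs of the waist. The *base corner* of a waist is the start of its first loop, and that of a leg is its only corner. On an internal edge, put the lower base corner at position $0$ and the upper one at position $\tau_e$.

Call the point *regular* if no leaf joins two singularities. The other points lie in finitely many hyperplanes. A *chamber* is a connected component of the set of regular points.

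**Lemma 4.1.1 [chambers].** *The widths of the strips map each chamber bijectively onto $\mathbb R_{>0}^{2V}$ by a unimodular linear map. Changing the transverse measure moves a regular point through exactly its chamber. In the slice $Q_G=\{|I|=1\}\subset P_G$, every chamber has volume $1/(2V-1)!$.*

*Proof.* At a regular point, the $2V$ backward characteristic leaves cut the incoming circles into $2V$ arcs, one for each strip. Giving the strips new widths $x\in\mathbb R^{2V}_{>0}$ produces a regular point $L(x)$. Every $I_e$ and $\tau_e$ is a sum of widths, so $L$ is an integer linear map.

Conversely, follow a characteristic leaf backward. At each step its position changes by adding or subtracting some of the $\tau_e$ and $I_e$, according to a rule independent of $x$. Hence $x=ML(x)$ for an integer matrix $M$. Both matrices are square, so $L$ is unimodular.

The set $L(\mathbb R^{2V}_{>0})$ is open and connected. It is also closed in the regular set, because the widths are continuous and positive near any regular point. It is therefore a chamber. Finally $|I|=\sum x_i$, which gives the volume. $\square$

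Now take a labelled surface, a time function and transverse measures. Let $G$ be the resulting framed network. Let $I_e$ and $I'_e$ be the $u$-length and the $v$-length of a level circle of the annulus $A_e$. Both $I$ and $I'$ are flows.

An internal annulus develops onto the region between two spacelike circles in $\mathbb R^{1+1}/\mathbb Z(I_e,-I'_e)$. Put its lower base corner at the origin. By genericity, its upper base corner has a unique representative

$$(\tau_e,\ k_eI'_e-\tau'_e),\qquad 0<\tau_e<I_e,\quad 0<\tau'_e<I'_e,\quad k_e\in\mathbb Z. \tag{4.1}$$

We have $k_e\ge0$, since otherwise this corner would lie in the past of the lower corner $(I_e,-I'_e)$.

The left and right foliations are given by the regular points $(I,\tau)$ and $(I',\tau')$ of $P_G$. Let $\lambda$ and $\rho$ be their chambers. We call $(G,\lambda,\rho,k)$ a *code* of the surface and $(G,\lambda,\rho)$ its *family*. The code does not depend on the measures. For $\lambda$ and $\rho$ this follows from Lemma 4.1.1, and for $k$ from continuity.

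Liu's grafting of step one along $A_e$ adds 2 to $k_e$. So $k$ is a version of his Fenchel–Nielsen type coordinates ([Li], Sec. 2.3). We define the *height* of a labelled surface as the minimum of $\sum_ek_e$ over its codes.

**Lemma 4.1.2 [codes].** *(a) Two labelled surfaces with a common code are equivalent. (b) Every quadruple $(G,\lambda,\rho,k)$ with all $k_e\ge3$ is a code of a labelled surface, and that surface has no other code.*

*Proof.* (a) By Lemma 4.1.1 we can choose measures so that the two surfaces have the same $(I,\tau)$ and $(I',\tau')$. Their developed annuli then have the same corners. They differ only in the shapes of the spine loops.

In the coordinates $x=u-v$ and $t=u+v$, each loop is a graph $t=f(x)$ with fixed end points, and $|f(x)-f(x')|<|x-x'|$ for $x\neq x'$. These conditions are convex in the system of functions $f$. So is the condition that the top of each annulus lie strictly above its bottom. We may therefore interpolate linearly between the two systems.

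Two sufficiently close systems give isometric surfaces, because the loops of the second can be drawn on the first surface, which can then be recut along them. Compactness of the interpolation proves (a).

(b) Choose points of $\lambda$ and $\rho$. Represent the loop bounding a leg $f$ by the straight segment $(I_f,-I'_f)$, and place the corners by (4.1). Each segment is a diagonal of a null rectangle.

On the cylinder containing $A_e$ consider the function $\varphi=u/I_e+v/I'_e$. We have $\varphi\le1$ on the rectangles of the lower boundary, and $\varphi>k_e-2\ge1$ on those of the upper boundary. So the two boundaries enclose an annulus. These annuli, together with half-cylinders for the ends, glue to a surface. Interpolating between the boundary graphs gives a time function with the required code.

The same inequalities show that the rectangle of a loop at $p$ lies in the surface and meets no other spine. Each of its sides is a null segment with one end at $p$.

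Let $T'$ be any other time function. Away from $p$, it exceeds $T'(p)$ on the two upper sides and is less than $T'(p)$ on the two lower sides. So the level $T'=T'(p)$ crosses the rectangle in an arc with the same ends as the diagonal. These arcs form the spines of $T'$. The developed corners are unchanged, and so is the code. $\square$

### 4.2 Existence of the density.

**Theorem 4.2.1 [density].** *Let $W$ be the number of families of type $(g,m,n)$. The number of labelled generic surfaces of height at most $N$ is $WN^E/E!+O(N^{E-1})$. As $N\to\infty$, the proportion of them that are rectifiable tends to a limit $\delta(g,m,n)>0$. This limit equals 1 only for the types in Corollary 3.3.*

*Proof.* Only $O(N^{E-1})$ quadruples with $\sum k_e\le N$ have some $k_e\le2$. The count now follows from Lemma 4.1.2.

The homology of $\Sigma$ is generated by the spine loops and by closed chains of arcs joining base corners. By $(*)$ and (4.1), a surface with code $(G,\lambda,\rho,k)$ is therefore rectifiable if and only if the following holds. There are points $(I,\tau)\in\lambda$ and $(I,\tau')\in\rho$ with the *same* flow, and numbers $t_p$ at the vertices, such that

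$$t_q-t_p=k_eI_e+\tau_e-\tau'_e\qquad\text{for each internal edge }e:p\to q. \tag{4.2}$$

Projections of semialgebraic sets are semialgebraic (the Tarski–Seidenberg theorem, [B-C-R]). For a fixed family, solvability of (4.2) thus depends only on the signs of finitely many nonzero polynomials in $k$.

Remove an arbitrarily thin conical neighborhood of the zeros of their top homogeneous parts. For large $k$ outside it, those parts determine the signs. Hence the rectifiable codes have a density in each family, and $\delta$ is the average of these densities.

For positivity, take $\rho=\lambda$ and $\tau'=\tau$. Then (4.2) is Ohm's law with resistances $k_e$, as in the circuit analogy of [Li], Sec. 3.2. Fix $(I^0,\tau)\in\lambda$ and numbers $t_p$ increasing along edges, and put $R_e=(t_q-t_p)/I^0_e$.

With the external currents fixed, the electrical current $I$ depends continuously on the resistances and is unchanged when they are rescaled together. At the resistances $R$ it equals $I^0$. So $(I,\tau)\in\lambda$ for all $k$ in an open cone around $R$, and $\delta>0$.

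Finally, let $e$ run from a join with first leg $a$ to a split with first leg $b$. Compare the arcs $[0,I_a]$ and $[\tau_e,\tau_e+I_b]$ in $\mathbb R/I_e\mathbb Z$. Call a point of $P_G$ *inner* at $e$ if the first arc lies in the interior of the second. Call it *outer* if the second lies in the interior of the first. Both conditions are open and nonempty. They are constant on chambers, since a coincidence of end points gives a leaf joining two singularities.

A pair of points, or of chambers, is *locked* at $e$ if the first is inner and the second is outer. By Lemma 2.2.1, a family with a locked edge contains no rectifiable surface.

Outside the types of Corollary 3.3, the word $J^{m-1}(SJ)^gS^{n-1}$ contains $JS$. So some family has a locked edge, and $\delta<1$. $\square$

**Example 4.2.2 [tree level].** We show that $\delta(0,2,2)=9/10$.

There are 16 framed networks whose internal edge runs from a split to a join. Each has one chamber. The left and right strips join the same pairs of ends, so these surfaces are rectifiable by Theorem 2.1.1.

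There are 4 framed networks whose internal edge runs from a join to a split. Each has 6 chambers, given by the cyclic orders of the four corners. In two chambers, strips join each past end $A_1,A_2$ to each future end $B_1,B_2$. In each of the other four, exactly one pair of ends is not joined, and each pair is the missing one once.

The graph $D(\Sigma)$ is connected, and every vertex has an incoming and an outgoing edge. So $\Sigma$ is unrectifiable exactly when no edge leaves some set $\{A_i,B_j\}$. This means that $\lambda$ misses the pair $(A_i,B_{3-j})$ and $\rho$ misses the pair $(A_{3-i},B_j)$. It happens for 4 of the 36 pairs $(\lambda,\rho)$. Hence

$$\delta(0,2,2)=1-\frac{4\cdot4}{4\cdot36+16}=\frac9{10}.\qquad\square$$

### 4.3 Decay with the genus.

Fix $m$ and $n$. Let $\Omega_g$ be the disjoint union of the sets $Q_G\times Q_G$ over the framed networks of genus $g$. Let $Z_g=Z_g^{m,n}$ be its volume, and $U_g$ the volume of the part with no locked edge.

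By Lemma 4.1.1, all families occupy the same volume. The proportion of families with no locked edge is therefore $U_g/Z_g$, and

$$\delta(g,m,n)\le U_g/Z_g. \tag{4.3}$$

On $Q_G$ all flows are at most 1. Integrating out the twists gives

$$\operatorname{vol}Q_G=\int_{|I|=1}\ \prod_{e\text{ internal}}I_e\ dI\le1 .$$

Let $0<\theta<1$. Call an internal edge *thick* at a point of $\Omega_g$ if both $I_e\ge\theta$ and $I'_e\ge\theta$.

**Lemma 4.3.1 [thick edges].** *Put $C=1+(m+1)^2$. Then $Z_g\le n!\,C^V$. For $g\ge4m$, the points of $\Omega_g$ with fewer than $g/4$ thick edges have volume at most $2\,n!\,C^V\theta^{g/4}$.*

*Proof.* We first show that

$$\sum_G\int_{|I|=1}\ \prod_{\substack{e\text{ internal,}\\ \text{ending at a join}}}I_e\ dI\ \le\ n!\,C^V. \tag{4.4}$$

For each $G$ fix an order of its vertices compatible with its edges, and build $(G,I)$ one vertex at a time. The incoming flows range over a set of volume at most 1. At every stage the flows on the open edges sum to 1.

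To add a split, choose an open edge $f$ and a first-leg flow in $(0,I_f)$. The total weight of these choices is $\sum_fI_f=1$.

To add a join, choose an ordered pair of open edges. An incoming external edge contributes the factor 1, and any other edge contributes its flow. The total weight is at most $(m+1)^2$.

Each step thus has weight at most $C$. At the end the outputs can be numbered in $n!$ ways. This proves (4.4). Since $I_e\le1$ and $\operatorname{vol}Q_G\le1$, the bound on $Z_g$ follows.

At least $g+n-1-m\ge3g/4$ internal edges end at splits. Suppose fewer than $g/4$ edges are thick. Then one of $I,I'$ is below $\theta$ on more than $g/4$ of the internal edges that end at splits. For that flow, the factors of the volume integrand omitted from (4.4) have product at most $\theta^{g/4}$. The other copy of $Q_G$ has volume at most 1. $\square$

**Lemma 4.3.2 [growth].** *$(Z_g^{m,n})^{1/g}$ converges to a number $\mu\in(0,\infty)$ independent of $m$ and $n$.*

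*Proof.* First let $m=n=1$. Connect the output of a network of genus $g$ to the input of one of genus $h$. The connecting edge has flow 1, so the volumes multiply. For fixed $g$ and $h$ the two factors can be recovered from the result. Hence $Z^{1,1}_{g+h}\ge Z^{1,1}_gZ^{1,1}_h$. Fekete's lemma and Lemma 4.3.1 give a positive finite limit $\mu$.

For general $m,n$, attach a fixed tree of joins before a $(1,1)$-network and a fixed tree of splits after it. This operation is injective and multiplies volumes by a positive constant. So $Z_g^{m,n}\ge\text{const}\cdot Z_g^{1,1}$.

Conversely, let $G$ be an $(m,n)$-network. Feed its inputs by a fixed tree of splits, and collect its outputs by a fixed tree of joins. This gives, injectively, a $(1,1)$-network $\tilde G$ of genus $g+m+n-2$.

The forgetful map $P_{\tilde G}\to P_G$ is linear and onto, and it takes regular points to regular points. So $\tilde G$ has at least as many chambers as $G$. By Lemma 4.1.1, $\operatorname{vol}Q_G\le g^{O(1)}\operatorname{vol}Q_{\tilde G}$. Hence $Z^{m,n}_g\le g^{O(1)}Z^{1,1}_{g+m+n-2}$. $\square$

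**Theorem 4.3.3 [rectifiable surfaces are rare].** *For fixed $m,n$ there is $c>0$ such that, for all large $g$, at most a proportion $e^{-cg}$ of the families contain a rectifiable surface. In particular, $\delta(g,m,n)\le e^{-cg}$.*

*Proof.* By (4.3) and Lemma 4.3.2, it is enough to show that $\limsup U_g^{1/g}<\mu$.

Choose $\theta$ with $C^2\theta^{1/4}<\mu$. Let $U_g'$ be the volume of the set of points with no locked edge and at least $g/4$ thick edges. Since $V=2g+O(1)$, Lemma 4.3.1 reduces the problem to showing that $\limsup (U'_g)^{1/g}<\mu$.

*One insertion.* Replace an internal edge $e$ by the chain

$$e^-,\ \text{split},\ \text{two parallel edges},\ \text{join},\ e^0,\ \text{split},\ \text{two parallel edges},\ \text{join},\ e^+,$$

connecting first legs to first legs. This raises the genus by 2.

Keep all the old coordinates, and give $e^-$ the twist of $e$. There are eight new coordinates: two first-leg flows and six twists. The values that make the point inner at $e^0$ have volume $c_0I_e^8$, where

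$$c_0=\int_0^1\!\!\int_0^1\alpha(1-\alpha)\,\beta(1-\beta)\,\max(\beta-\alpha,0)\,d\alpha\,d\beta>0 .$$

The values that make it outer have the same volume. If $e$ is thick, the choices for the two foliations that lock $e^0$ therefore have volume at least $\kappa=c_0^2\theta^{16}$.

*Many insertions.* Let $1\le j\le g/4$. Start from a point counted by $U'_g$, choose $j$ of its thick edges, and make a locking insertion in each. There are at least $(g/4j)^j$ choices of edges. The total volume of these data is at least $(g/4j)^j\kappa^jU'_g$.

They map to $\Omega_{g+2j}$. For each choice of network and edges the map is an identification of coordinates, so it preserves volume.

An old edge that was not chosen keeps its twists and its adjacent flows, so it remains unlocked. The new parallel edges run from a split to a join and cannot be locked. An image point therefore has at most $3j$ locked edges, all among the $e^-,e^0,e^+$.

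Once we know which of these are the middle edges $e^0$, the insertions can be undone. Each image point thus has at most $2^{3j}$ preimages, and

$$\left(\frac{g}{4j}\right)^{j}\kappa^j\,U'_g\ \le\ 8^j\,Z_{g+2j}.$$

Take $j=\lfloor\varepsilon g\rfloor$ with $0<\varepsilon<1/4$. By Lemma 4.3.2,

$$\limsup_{g\to\infty}\,(U'_g)^{1/g}\le\mu\left(\frac{32\,\varepsilon\,\mu^2}{\kappa}\right)^{\varepsilon}.$$

The right side is less than $\mu$ when $\varepsilon$ is small. $\square$

*Remark 4.3.4.* The first assertion of Theorem 4.3.3 does not involve the height. In all but an exponentially small proportion of the families, no choice of the grafting parameters $k$ gives a Mandelstam diagram. The proof uses only locks and ignores the remaining constraints in (4.2), so the true decay may be faster than exponential. We leave open its exact rate, as well as the count of non-generic and non-orientable surfaces.
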